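\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\one{{\mathbf 1}}
\def\wt{\operatorname{wt}}
\def\la{\lambda}
\def\lan{\langle}
\def\ran{\rangle}
\def\N{{\cal N}}
\title{Deciding which holomorphic modular invariants are realized}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an algorithm which decides whether a modular invariant of arbitrary central charge is the character of a unitary holomorphic vertex operator algebra. When it is, the algorithm produces one, and hence a holomorphic conformal net. The main step is a finite criterion for unitarity: for a $C_2$-cofinite vertex operator algebra one can compute a weight $N$ such that positivity of the invariant Hermitian form up to weight $N$ implies positivity in all weights.
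\par 2020 MSC: 17B69, 81T40, 81R15.
\end{abstract}

\section{Introduction}

A holomorphic chiral conformal field theory has a modular invariant character (cf. \cite{Z}), but many modular invariants belong to no theory. Xu \cite{X}, following Schellekens \cite{Sch}, asks how to decide which ones do. If a completely rational subnet of finite index is prescribed, the question comes down to the finitely many equations of \cite{LR}. Three entries of Schellekens's list were realized in this way in \cite{X}, and by now the whole list is realized by conformal nets (cf. \cite{EMS}, \cite{CGGH}). Beyond central charge $24$ a modular invariant need not point to any rational subtheory. The best known examples are the extremal characters of H\"ohn \cite{Ho} and Witten \cite{W}. Infinitely many of these are excluded in \cite{LP}, conditionally on a conjecture of Segal, Stolz and Teichner. For recent case by case work on candidate characters see \cite{Land}.

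To our knowledge, no procedure was known that is guaranteed to settle a given case. The difficulty is that a theory must satisfy infinitely many identities and infinitely many inequalities. A candidate which passes any finite number of tests might still fail at a higher weight.

Our main result is that the question is decidable, in every central charge (cf. Th.~\ref{main}). We show that the tests stop at a computable point. For the inequalities this is Th.~\ref{positivity}: unitarity of a $C_2$-cofinite vertex operator algebra follows from positivity up to a computable weight. For the identities it is Th.~\ref{existence}, which allows null fields, in contrast with the freely generated case treated by De Sole and Kac \cite{DK}. Both proofs use the exclusion principle behind the spanning sets of \cite{FS}, \cite{GN} and \cite{Mi}. The proof of Th.~\ref{positivity} also uses the energy inequality of Fewster and Hollands \cite{FH}. The closest earlier estimates we know are the energy bounds of \cite{CT} and \cite{OA}, which assume unitarity from the start.

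The result has two limits. The algorithm is far too slow to run, and we settle no particular extremal case, nor the two conjectures of \cite{X}. Also, a negative answer excludes only the nets generated by unitary holomorphic vertex operator algebras. Every holomorphic net is expected to be of this kind (cf. \cite{CKLW}, \cite{HT}), but we do not prove this.

Section 2 collects what we need on vertex operator algebras, presentations, polynomials and the Virasoro algebra. In Section 3 we prove the two finite criteria, bound the generators of a holomorphic theory, and assemble the algorithm. Two conjectures close the paper.

\section{Preliminaries}

\subsection{Vertex operator algebras and nets}

All vertex algebras are complex and graded by weight, and $\partial$ is the translation operator. A vertex operator algebra (VOA) is always of CFT type: $V=\bigoplus_{n\ge0}V_n$ with $V_0=\C\one$. We write $V_{\le h}=\bigoplus_{n\le h}V_n$. We set $a_m=a_{(m+\wt a-1)}$ for homogeneous $a$ and extend linearly, so that $a_m$ lowers the weight by $m$. The commutator formula reads
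\begin{equation}\label{comm}
[u_l,a_m]=\sum_{i\ge0}\binom{l+\wt u-1}{i}(u_{(i)}a)_{l+m}.
\end{equation}
For $k\ge0$ write $t^k=\sum_jc_{kj}\binom tj$ and define
$$a\circ_kb=\sum_jc_{kj}\operatorname{Res}_zY(a,z)b\,(1+z)^{\wt a}z^{-j-1}.$$
This is $k!\,a_{(-k-1)}b$ plus terms of lower weight. By the Borcherds identity, with $0^0=1$,
\begin{equation}\label{circ}
(a\circ_kb)_l=\sum_{m\ge0}m^ka_{-m}b_{m+l}+\sum_{m\ge1}(-m)^kb_{l-m}a_m .
\end{equation}
The operator $D=L_{-1}+L_0$ satisfies $(Da)_m=-ma_m$. Hence $(Da)_0=0$ and $(a\circ_{k+1}b)_0=((Da)\circ_kb)_0$.

The Zhu algebra $A(V)$ is the quotient of $V$ by the span $O(V)$ of all $a\circ_1b$, with product $\circ_0$. In any weak module it acts by zero modes on the vectors killed by all $a_m$ with $m>0$. Every $A(V)$-module is the top level of an $\mathbb N$-graded module, and the images of strong generators of $V$ generate $A(V)$ (cf. \cite{Z}). We write $C_2(V)$ for the span of all $a_{(-2)}b$.

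The following is Lemma 2.4, Th. 2.5 and Cor. 5.10--5.11 of \cite{Mi}.

\begin{theorem}\label{miy}
Let $V$ be a $C_2$-cofinite VOA.

(1) $A(V)$ is finite dimensional, and the eigenvalues of $[\omega]$ on it are rational.

(2) A weak module generated by $\xi$ is spanned by vectors $v^1_{(n_1)}\cdots v^k_{(n_k)}\xi$ with $n_1<\dots<n_k$, where the $v^i$ belong to a fixed finite set.
\end{theorem}

We call $V$ \emph{holomorphic} if it is simple, $C_2$-cofinite and rational, and is its own only irreducible module.

\begin{lemma}\label{hol}
A $C_2$-cofinite VOA $V$ is holomorphic if and only if $A(V)=\C$.
\end{lemma}
\begin{proof}
The condition is necessary by \cite{Z}. If $A(V)=\C$ then $[\omega]=0$, so every nonzero ideal has lowest weight $0$. Thus $V$ is simple. It is its only irreducible module, hence self-dual. Finally a simple self-dual $C_2$-cofinite VOA with semisimple Zhu algebra is rational, by Main Theorem 3 of \cite{Mc}.
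\end{proof}

A \emph{Hermitian} VOA is a VOA with an antilinear involutive automorphism $\theta$ and a Hermitian form such that $(\one,\one)=1$ and
$$(a_mx,y)=(x,(a^*)_{-m}y),\qquad a^*=e^{L_1}(-1)^{L_0}\theta a .$$
It is \emph{unitary} if the form is positive definite. On a simple self-dual VOA every $\theta$ determines such a form, and it is nondegenerate (cf. \cite{Li} and \S5 of \cite{CKLW}).

By the main theorem of \cite{OA}, a simple unitary rational $C_2$-cofinite VOA generates a completely rational conformal net on its completion, whose finite index sectors correspond to its modules. So a unitary holomorphic VOA generates a holomorphic net with the same character.

\begin{definition}
A \emph{modular invariant} of central charge $c\in8\mathbb Z_{>0}$ is a series $Z=q^{-c/24}\sum_{n\ge0}\mathsf a_nq^n$, with $\mathsf a_0=1$ and $\mathsf a_n\in\mathbb Z_{\geq0}$, such that $\eta^cZ$ is a modular form of weight $c/2$ for $SL_2(\mathbb Z)$.
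\end{definition}
Such a series is determined by the $\mathsf a_n$ with $n\le c/24$. The character of a holomorphic VOA is a modular invariant (cf. \cite{Z}, \cite{DLM}).

\subsection{Presentations}\label{pres}

Fix symbols $x^1,\dots,x^d$ of weights $h_i\ge1$. Let $F$ be the free vertex algebra on them subject to $x^i_{(n)}x^j=0$ for $n\ge h_i+h_j$ (cf. \cite{Ro}). Besides the weight it has a second grading $F=\bigoplus F^k$ by \emph{degree}: the vector $x^{i_1}_{(n_1)}\cdots x^{i_p}_{(n_p)}\one$ has degree $\sum_sh_{i_s}$. If all $n_s<0$ we call this vector a \emph{normal monomial}; its degree is then at most its weight. Linear combinations of normal monomials are \emph{normal polynomials}.

A linear functional $\phi$ on $F_w$ has \emph{correlators}
$$\lan a^1(z_1)\cdots a^p(z_p)\ran=\phi\big(Y(a^1,z_1)\cdots Y(a^p,z_p)\one\big).$$
These are rational functions. Their Laurent coefficients along $z_s=z_t$ are the correlators in which $a^s$ and $a^t$ are replaced by $(a^s_{(n)}a^t)(z_t)$. For generators they have the form
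$$\lan x^{i_1}(z_1)\cdots x^{i_p}(z_p)\ran=\frac{\text{polynomial}}{\prod_{s<t}(z_s-z_t)^{h_{i_s}+h_{i_t}}}.$$
They are homogeneous of degree $w-\sum h_{i_s}$, and invariant under simultaneous permutations of the $i_s$ and the $z_s$. Conversely, every such family of functions comes from a functional. Indeed, $F$ can be constructed by dividing the span of all words in the modes by the common kernel of these families, and applying the existence theorem for vertex algebras. It follows that $F^k_w$ is finite dimensional, that it is zero for $w<-k^2$, and that all products in $F$ can be computed over $\Q$.

\begin{definition}
A \emph{presentation} is a finite set $R$ of elements of $F$, homogeneous in weight, with a degree $e(r)$ assigned to each so that $r\in F^{\le e(r)}$. It must contain the following elements, for some integer $\nu\ge2$.

(P1) $x^i_{(n)}x^j-p^{ij}_n$ for $0\le n<h_i+h_j$, where $p^{ij}_n$ is a normal polynomial. The assigned degree is $h_i+h_j$. For larger $n$ we put $p_n^{ij}=0$.

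(P2) $r_i=(x^i_{(-1)})^\nu\one-s_i$, where $s_i$ is a normal polynomial of degree less than $\nu h_i$. The assigned degree is $\nu h_i$.

(P3) For $l,n\ge0$, the elements
\begin{gather*}
p^{ij}_n+\sum_{s\ge0}\frac{(-1)^{n+s}}{s!}\partial^sp^{ji}_{n+s},\\
x^i_{(l)}p^{jk}_n-x^j_{(n)}p^{ik}_l-\sum_{s\ge0}\binom ls(p^{ij}_s)_{(l+n-s)}x^k .
\end{gather*}
The assigned degrees are $h_i+h_j-1$ and $h_i+h_j+h_k-1$.

The vertex algebra presented is $F/I$, where $I$ is the ideal generated by $R$.
\end{definition}

Only finitely many of the elements (P3) are nonzero. They lie in the ideal generated by (P1), by skew-symmetry and the commutator formula, so they impose no new condition.

Let $I^k$ be the span of the vectors $x^{i_1}_{(n_1)}\cdots x^{i_p}_{(n_p)}r_{(n)}\one$ with $r\in R$ and $\sum h_{i_s}+e(r)\le k$. Then $I=\bigcup I^k$. Let $I_1^k$ be the subspace obtained from the relations (P1) alone. A functional kills $I^k$ if and only if it has zero correlator whenever some $r\in R$ is inserted and the total degree, counting $e(r)$ for $r$, is at most $k$. The quotient of $F$ by all $x^i_{(n)}x^j$ with $n\ge0$ is commutative, and so
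\begin{equation}\label{lower}
a_{(n)}b\in I_1^{e+e'}+F^{\le e+e'-1}\qquad(a\in F^{\le e},\ b\in F^{\le e'},\ n\ge0).
\end{equation}
By induction on $k$, the space $F^{\le k}$ is spanned modulo $I_1^k$ by normal monomials of degree at most $k$. Thus $F/I$ has no negative weights, its weight zero part is spanned by $\one$, and by (P2) it is $C_2$-cofinite.

Conversely, suppose that $V$ has finite dimensional weight spaces, no negative weights, $V_0=\C\one$, and $V_\Delta\subset C_2(V)$ for $\Delta>h$. Then a homogeneous basis of $V_1\oplus\dots\oplus V_h$ strongly generates $V$ (cf. \cite{GN}). It satisfies relations (P1) and (P2) with $\nu=h+1$. So $V$ is a quotient of an algebra given by a presentation.

\subsection{Two lemmas on polynomials}

The first lemma is a form of the exclusion principle of \cite{FS}.

\begin{lemma}\label{excl}
Colour $p$ variables with $d$ colours. Let $Q\ne0$ be a polynomial which is symmetric in the variables of each colour and vanishes whenever $\nu$ variables of one colour coincide. Then $\deg Q\ge p^2/(2\nu d)-p$.
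\end{lemma}
\begin{proof}
Order the variables colour by colour, and take the lexicographically largest monomial of $Q$. Within a colour its exponents do not increase. Suppose that $\nu$ consecutive variables of one colour have the same exponent $l$. Let $Q'$ be the coefficient in $Q$ of the part of the monomial that precedes them. By symmetry $Q'$ has degree $l$ in each of the $\nu$ variables. When they are all set equal to $y$, the coefficient of $y^{\nu l}$ is therefore nonzero. But $Q'$ vanishes there, a contradiction. So a colour with $p_i$ variables contributes at least $\sum_{s<p_i}\lfloor s/(\nu-1)\rfloor\ge p_i^2/(2\nu)-p_i$ to the degree. Now use $\sum p_i^2\ge p^2/d$.
\end{proof}

The second is a case of the Schwartz--Zippel lemma with multiplicities of \cite{DKSS}, which bounds the sum of the vanishing orders of $Q$ on $S^p$ by $|S|^{p-1}\deg Q$.

\begin{lemma}\label{sz}
A nonzero polynomial $Q$ in $p$ variables vanishes to order at most $\frac13\deg Q$ at some point of $\{-1,0,1\}^p$.
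\end{lemma}

\subsection{Two inequalities for the Virasoro algebra}

\begin{lemma}\label{vir}
Let $M$ be a finite direct sum of unitary highest weight Virasoro modules of central charge $c$.

(1) For $J\ge1$ and $w\in M$,
$$\sum_{|j|<J}\Big(1-\frac{|j|}J\Big)(w,L_jw)\ge-cJ^2\|w\|^2 .$$

(2) Let $c\ge64$. If $\delta\in M$ has weight $n\ge2$ and is orthogonal to all primary vectors, then
$$\|\delta\|^2\le\frac1n\sum_{j\ge1}\frac{\|L_j\delta\|^2}{j}.$$
\end{lemma}
\begin{proof}
Ad (1): The inequality of Fewster and Hollands on the circle (Th. 4.1 of \cite{FH} and the remarks after it) gives $\sum f_jL_j\ge-\frac c{12\pi}\int_0^{2\pi}((\sqrt f)')^2$ for $f=\sum f_je^{ijt}\ge0$. Take $f=|g|^2$ with $g=J^{-1/2}\sum_{0\le k<J}e^{ikt}$, and use $|(\sqrt f)'|\le|g'|$.

Ad (2): Put $K_0=\sum_{j\ge1}L_{-j}L_j$. For $y$ of weight $n$,
$$\|K_0y\|^2=\sum_{i,j\geq1}(L_jL_iy,L_iL_jy)+\sum_{i,j\geq1}(L_iy,[L_i,L_{-j}]L_jy).$$
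The first sum equals $\sum\|L_iL_jy\|^2-\frac12\sum(i-j)^2\|L_{i+j}y\|^2$. This is at least
$$\sum_{i,j}\|L_iL_jy\|^2-\frac16\sum_s(s^3-s)\|L_sy\|^2.$$
In the second sum the terms with $i\ne j$ add up to
$$2\operatorname{Re}\sum_{i>j}(i+j)(L_iy,L_{i-j}L_jy)\ge-\sum_{i,j}\|L_iL_jy\|^2-4\sum_i(i^3-i)\|L_iy\|^2 .$$
Adding the diagonal terms we get
$$\|K_0y\|^2\ge\sum_j\Big(2j(n-j)+\Big(\frac c{12}-\frac{25}6\Big)(j^3-j)\Big)\|L_jy\|^2\ge n\sum_jj\|L_jy\|^2 .$$
The kernel of $K_0$ consists of the primary vectors, so $\delta=K_0y$ for some $y$. Apply the Cauchy--Schwarz inequality to $\|\delta\|^2=\sum_j(L_jy,L_j\delta)$.
\end{proof}

\section{Finite criteria and the realization of modular invariants}

\subsection{A finite criterion for existence}

\begin{theorem}\label{existence}
Let $R$ be a presentation on $d$ generators, and let $E\geq3$ bound the weights and the assigned degrees of its elements. Let $w\ge0$ and $k_0=dE(13E^2+2w)$. Then for every $k\geq k_0$,
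$$(F/I)_w=F_w^{\le k}/I^{k}_w .$$
\end{theorem}
\begin{proof}
The natural map from right to left is onto, since normal monomials of weight $w$ have degree at most $w$. For injectivity it is enough to prove the following. If $k>k_0$ and $\phi$ is a functional on $F_w^{\le k-1}$ that kills $I_w^{k-1}$, then $\phi$ extends to a functional on $F^{\le k}_w$ that kills $I_w^k$.

\emph{Step 1: the extension.} Fix $i_1,\dots,i_p$ with $\sum h_{i_s}=k$. To lighten the notation we write $x^s$ for $x^{i_s}$ and $p^{st}_n$ for $p_n^{i_si_t}$, and omit the spectator fields. For $s<t$ put
$$P_{st}=\sum_{n\ge0}(z_s-z_t)^{-n-1}\lan p_n^{st}(z_t)\ran .$$
These correlators have degree less than $k$, so they are already defined. We look for a rational function with poles only on the diagonals and with polar part $P_{st}$ along $z_s=z_t$. The Cousin complex of a polynomial ring is exact (cf. Ch.~IV of \cite{Ha}). So it suffices to solve this problem locally at each prime of height two.

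If the prime contains at most one difference $z_s-z_t$, there is nothing to do. For the prime $(z_1-z_2,z_3-z_4)$ a solution is
$$P_{12}+P_{34}-\sum_{l,n\ge0}(z_1-z_2)^{-l-1}(z_3-z_4)^{-n-1}\lan p^{12}_l(z_2)p^{34}_n(z_4)\ran ,$$
because the relations (P1) hold in degree less than $k$.

There remains the prime $(u,v)$, with $u=z_1-z_3$ and $v=z_2-z_3$. Write $P_{23}=\sum v^{-n-1}G_n$, and let $G_n^+$ be $G_n$ minus its polar part in $u$. The function
$$P_{12}+P_{13}+\sum_nv^{-n-1}G_n^+$$
has the required polar parts along $u=v$ and $u=0$. To see that it has the required polar part along $v=0$, compare the coefficients of $u^{-l-1}v^{-n-1}$ for $l,n\ge0$. In $P_{12}+P_{13}$ and in $P_{23}$ they are, respectively,
$$\sum_s\binom ls\lan (p^{12}_s)_{(l+n-s)}x^3\ran+\lan x^2_{(n)}p^{13}_l\ran
\qquad\text{and}\qquad\lan x^1_{(l)}p^{23}_n\ran ,$$
all inserted at $z_3$. They agree by (P3).

So a solution exists, and it is unique up to a polynomial. Exactly one solution is homogeneous of degree $w-k<0$. By the first relation in (P3) the prescribed polar parts do not depend on the order of the variables. The solutions therefore form a symmetric family, and they define an extension of $\phi$. By construction it kills $I_1^k$.

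\emph{Step 2: the other relations.} Let $r\in R$ and $\sum h_{i_s}+e(r)=k$. We must show that
$$\Psi=\lan x^{i_1}(z_1)\cdots x^{i_p}(z_p)\,r(z_0)\ran$$
vanishes. It has no pole at $z_s=z_t$ for $s,t\ge1$. Indeed, by Step 1 the polar coefficients are correlators of degree less than $k$ which contain $r$.

Put $\ell=5E^2$. If $a,b\in F^{\le E}$ have weight at most $E$, then $a_{(n)}b=0$ for $n\ge\ell$, because $F^{\le2E}$ has no weights below $-4E^2$. Hence $Q=\Psi\prod_s(z_s-z_0)^\ell$ is a polynomial. We may also assume that $\wt r\ge-E^2$.

Set $\nu$ of the variables with $i_s=i$ equal to $y$ in $\Psi$, and call the result $\Theta$. This replaces $\nu$ fields by $(x^i_{(-1)})^\nu\one=r_i+s_i$. The term with $s_i$ has degree less than $k$ and contains $r$, so it vanishes. Thus
$$\Theta=\lan r_i(y)\cdots r(z_0)\ran.$$
As a restriction of $\Psi$, this can have poles only at $y=z_0$ and $z_s=z_0$. The polar coefficients at $z_s=z_0$ contain $x^{i_s}_{(n)}r$ with $n\ge0$. By (\ref{lower}) and Step 1 they are correlators of degree less than $k$ which still contain $r_i$, so they vanish. Therefore $(y-z_0)^\ell\Theta$ is a polynomial. It is homogeneous of degree at most $w-(k-E)+E^2+\ell<0$, and so $\Theta=0$.

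If $\Psi\ne0$, we may now apply Lemma \ref{excl} to a nonzero coefficient of $Q$ with respect to $z_0$. Since $\deg Q\le p\ell+w-p+E^2$, we get $p\le2\nu d(6E^2+w)$. As $\nu h_i\le E$ for all $i$, this gives $k\le2dE(6E^2+w)+E\le k_0$, a contradiction.
\end{proof}

The dual of $F_w^{\le k}/I_w^k$ is the solution space of an explicit finite system of linear equations on correlators. Fix the \emph{shape} of a presentation, that is, $d$, the $h_i$, $\nu$, and the weights and degrees of the relations. Regard the coefficients of the relations as a point $y$ of an affine space, and write $V_y$ for the algebra presented. The coefficients of the linear system are polynomials in $y$ over $\Q$. Hence:

\begin{corollary}\label{constr}
Let $w,n\geq0$, and let $a,a^1,\dots,a^s\in F$ depend polynomially on $y$ over $\Q$. Each of the conditions
$$\dim(V_y)_w=n,\qquad a=0\text{ in }V_y,\qquad a\in\operatorname{span}(a^1,\dots,a^s)\text{ in }V_y$$
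defines a constructible set which can be computed. If $y$ has algebraic coordinates, one can compute bases and structure constants of $V_y$ up to any weight.
\end{corollary}

\subsection{Balanced products}

In this subsection $V$ is a VOA whose generators satisfy relations (P1) and (P2). Put $\Delta_0=300\,\nu d\max_ih_i^2$.

\begin{lemma}\label{balanced}
For $\Delta\ge\Delta_0$, the space $V_\Delta$ is spanned by $L_{-1}V_{\Delta-1}$ and by products $a_{(n)}b$ with $\wt a,\wt b\le\Delta/2-2$.
\end{lemma}
\begin{proof}
Let $\phi\ne0$ be a functional on $V_\Delta$ which kills all these vectors. Let $k$ be minimal such that $\phi$ is nonzero on the image of $F^{\le k}$. By (\ref{lower}) all correlators of degree $k$ are polynomials. Choose a nonzero one,
$$\Phi=\lan x^{i_1}(z_1)\cdots x^{i_p}(z_p)\ran,\qquad\deg\Phi=\Delta-k .$$
By (P2) it vanishes when $\nu$ variables with the same index coincide. Lemma \ref{excl} gives $p^2\le2\nu d\Delta$, and hence $k<\Delta/12$.

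By Lemma \ref{sz}, some Taylor coefficient of $\Phi$ of order at most $\Delta/3$ is nonzero at a point of $\{-1,0,1\}^p$. Group the variables according to their value at this point. We obtain normal monomials $a^1,a^2,a^3$, possibly equal to $\one$, such that
$$G=\lan a^1(y_1)a^2(y_2)a^3(y_3)\ran\ne0 .$$
Their weights $\alpha_t$ have sum $\sigma<\Delta/12+\Delta/3=5\Delta/12$, and $G$ is a polynomial of degree $\Delta-\sigma$.

Since $\phi$ kills $L_{-1}V$, the coefficient of $(y_1-y_2)^j$ in $G$ is $\phi(Y(u,y_2-y_3)a^3)$, where $u=a^1_{(-j-1)}a^2$. It vanishes when $\alpha_1+\alpha_2+j\le\Delta/2-2$. So $G$ vanishes along $y_1=y_2$ to order greater than $\Delta/2-2-\alpha_1-\alpha_2$. The same holds for the other two diagonals. Adding up gives $\Delta-\sigma>3\Delta/2-6-2\sigma$, that is, $\sigma>\Delta/2-6$. This contradicts $\sigma<5\Delta/12$.
\end{proof}

Let $O_\Delta\subset V_{\le\Delta}$ be spanned by $DV_{<\Delta}$ and by the vectors $a\circ_kb$ with
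$$k\ge2,\qquad\wt a+\wt b+k\le\Delta,\qquad\wt a,\wt b\le\Delta/2-2 .$$
The products in Lemma \ref{balanced} have $n\le-5$. So by induction on $\Delta$,
\begin{equation}\label{span}
V_{\le\Delta}\subset V_{<\Delta_0}+O_\Delta .
\end{equation}

\begin{lemma}\label{identity}
Let $u$ be homogeneous, and put $u^{0}=u$ and $u^{s+1}=\omega\circ_0u^{s}$. There are a monic polynomial $P$ of some degree $r$, polynomials $Q_s$ of degree at most $r-1-s$, and $y\in O_{\wt u+2r}$, such that
$$P(L_0)u_0=y_0+\sum_{s<r}Q_s(L_0)\sum_{m\ge1}\big(L_{-m}u^{s}_m+u^{s}_{-m}L_m\big).$$
\end{lemma}
\begin{proof}
By (\ref{span}), $u^s$ is congruent modulo $O_{\wt u+2s}$ to an element of the finite dimensional space $V_{<\Delta_0}$. So some combination $y=u^r+\sum_{s<r}c_su^s$ lies in $O_{\wt u+2r}$. By (\ref{circ}),
$$u^{s+1}_0=L_0u^s_0+\sum_{m\ge1}(L_{-m}u^s_m+u^s_{-m}L_m).$$
Substitute this repeatedly in $y_0$.
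\end{proof}

\subsection{A finite criterion for unitarity}

\begin{theorem}\label{positivity}
Let $V$ be a Hermitian VOA given, together with its conformal vector, by a presentation with real algebraic coefficients whose generators are fixed by $\theta$. One can compute an integer $N$ such that $V$ is unitary as soon as its form is positive definite on $V_{\le N}$. In particular, it is decidable whether $V$ is unitary.
\end{theorem}

The idea is as follows. We build an operator $K$ out of annihilation modes. Then $(w,Kw)\ge0$ also in the first weight $n$ where positivity fails, so $K$ has a negative direction there. Annihilation modes carry this direction to lower weights, and for large $n$ they almost commute with $K$. In the lower weights $C_2$-cofiniteness keeps $K$ away from zero, which gives a contradiction.

\begin{proof}
Positivity on $V_2$ gives $c\ge0$. Tensoring with $128$ copies of the Ising VOA $L(\frac12,0)$ changes neither the hypothesis nor the conclusion, so we assume $c\ge64$. Fix a homogeneous basis $\{e\}$ of $V$ containing $\one$. Apply Lemma \ref{identity} to each basis vector $u$ of weight less than $\Delta_0$. Choose $h_0\ge\Delta_0$ larger than all the resulting numbers $\wt u+2r$.

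Suppose that the form is positive definite on $V_{<n}$ but not on $V_n$, and put $\la=\sqrt n$. We shall bound $n$. We write $X\lesssim Y$ for $X\le CY$, and use $O(\cdot)$ in the same sense. Here $C$ is independent of $n$. It is computed from $c$, from the polynomials just chosen, and from the structure constants in weights bounded in terms of $h_0$; these are available by Cor.~\ref{constr}. We assume throughout that $n$ exceeds a constant of the same kind. The weights $h$ and exponents $k$ that occur below are bounded in terms of $h_0$.

For $a=\sum\alpha_ee\in V_{\le h}$ put $|a|=\max_e|\alpha_e|\la^{\wt e}$. Then $|a^*|\lesssim|a|$ and $|a\circ_kb|\lesssim\la^k|a||b|$. By (\ref{comm}),
\begin{equation}\label{small}
[u_0,a_m]=a'_m\quad\text{for all $m$, with}\quad|a'|\lesssim\la^{-1}|u||a| .
\end{equation}
Let $B_h$ be the list of the vectors $\la^{-\wt e}e$ and $\la^{-\wt e}e^*$ with $\wt e\le h$. For $w\in V_{\le n}$ and $m\ge1$ the vector $a_mw$ lies in the positive space $V_{<n}$. We define
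$$S_m^h(w)=\sum_{b\in B_h}\|b_mw\|^2,\qquad\N_h(w)=\sum_{m\ge1}(m/\la)^2S_m^h(w).$$
Then $\|a_mw\|^2\lesssim|a|^2S^h_m(w)$ for $a\in V_{\le h}$. Write $B=B_{h_0}$ and $\N=\N_{h_0}$, and put
$$\kappa=\sum_{\wt e\le h_0}\la^{-2\wt e-2}\,e^*\circ_2e,\qquad K=\kappa_0=\sum_{b\in B}\sum_{m\ge1}(m/\la)^2(b^*)_{-m}b_m .$$
We have $|\kappa|\lesssim1$ and $\N(w)=(w,Kw)$.

Apply Lemma \ref{identity} with $u=\one$ to a vector $w\in V_l$, where $n/2\le l\le n$. We have $P(l)\gtrsim\la^{2r}$. In $y_0$ replace each $a\circ_kb$ by $(D^{k-2}a)\circ_2b$. Then (\ref{circ}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{coercive}
|(w,w)|\lesssim\N(w)+\big(\N(w)\Lambda(w)\big)^{1/2},\qquad\Lambda(w)=\sum_{j\ge1}\frac{\|L_jw\|^2}{\la^2j^2}.
\end{equation}

\emph{Step 1: choice of a vector.} Since $c>1$, the Virasoro module $M$ generated by $V_{<n}$ is an orthogonal sum of irreducible unitary highest weight modules. So the form is positive definite on $M_n=M\cap V_n$. We have $V_n=M_n\oplus P_n$ orthogonally, where $P_n$ is the space of primary vectors.

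If $v\in P_n$ and $\N(v)=0$, then Lemma \ref{identity} with $u=\one$ gives $P(n)v=0$. So $\N$ is positive definite on $P_n$. In particular the Hermitian form is nondegenerate on $P_n$, since a vector in its radical would have $(v,Kv)=0$. Diagonalize the two forms simultaneously. As positivity fails on $V_n$, we find a primary vector $v$ with
$$\N(v)=1,\qquad Kv\in\mu v+M_n,\qquad\mu<0 .$$
From now on $S_m^h=S_m^h(v)$ and $\phi(u)=(v,u_0v)$. By (\ref{comm}), for $j\ge1$, $m\geq0$ and $a\in V_{\le h}$,
\begin{equation}\label{ward}
L_ja_mv=-m\,a_{m+j}v+(D_ja)_{m+j}v,\qquad|D_ja|\lesssim j(1+j/\la)^h|a| ,
\end{equation}
where $D_ja=j(L_0-1)a+\sum_{i\ge1}\binom{j+1}{i+1}L_ia$.

\emph{Step 2: modes beyond $\la$ are negligible.} We claim that for $k\ge2$,
\begin{equation}\label{decay}
\sum_{m\geq1}(m/\la)^kS_m^h\lesssim\N_h(v).
\end{equation}
Put $J=\lceil\la\rceil$ and $T(t)=\sum_{m\ge t}S^h_m$. For $b\in B_h$ and $t\geq1$ let $w_b=\sum_{m\ge t}b_mv\in V_{<n}$. By (\ref{ward}) there is $C$ such that, for $1\le j<J$ and $t\ge C\la$,
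$$\operatorname{Re}\sum_b(w_b,L_jw_b)\le-(t-C\la)\,T(t+j)\le-(t-C\la)\,T(t+J).$$
Apply Lemma \ref{vir}(1) to each $w_b$ and add. This gives
$$(J-1)(t-C\la)\,T(t+J)\le(n+cJ^2)\,T(t).$$
So there is $C'\ge1$ such that $T(t+J)\le T(t)/2$ for all $t\ge C'\la$. For these $t$ we also have $T(t)\le\N_h(v)$. Summing over blocks of length $J$ proves (\ref{decay}).

\emph{Step 3: all fields have the expected size.} We claim that
\begin{equation}\label{size}
\N_h(v)\lesssim1,\qquad|\phi(u)|\lesssim|u|\quad(u\in V_{\le h}).
\end{equation}
For a fixed $y\in O_\Delta$ and $h\ge\Delta/2-2$, equations (\ref{circ}) and (\ref{decay}) give $|\phi(y)|\lesssim\la^\Delta\N_h(v)$. Since $v$ is primary, Lemma \ref{identity} then gives $|\phi(u)|\lesssim\la^{\wt u}$ for the basis vectors $u$ of weight less than $\Delta_0$. By (\ref{span}), for $\Delta\geq\Delta_0$ and a fixed $u\in V_{\le\Delta}$,
$$|\phi(u)|\lesssim\la^\Delta\N_h(v)\quad\text{whenever}\quad h\ge\max(h_0,\Delta/2-2).$$
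Take $u=e^*\circ_2e$ with $\wt e=h>h_0$, so that $\Delta=2h+2$ and $\Delta/2-2=h-1$. The number $\la^{-\Delta}\phi(u)$ is the contribution of $e$ to $\N_h(v)$. Hence $\N_h(v)\lesssim\N_{h-1}(v)$, and (\ref{size}) follows by induction on $h$.

\emph{Step 4: passing to lower weights.} For $u\in V_{\leq h}$ with $|u|\lesssim1$ put
$$\mathcal Q(u)=\sum_{b\in B}\sum_{m\ge1}(m/\la)^2(b_mv,u_0b_mv),$$
and let $\delta(u)$ be the component of $u_0v$ in $M_n$. By (\ref{small}) and (\ref{size}),
\begin{equation}\label{Q}
\mathcal Q(u)=(Kv,u_0v)+O(\la^{-1})=\mu\phi(u)+(\delta(\kappa),\delta(u))+O(\la^{-1}).
\end{equation}
We have $L_j\delta(u)=L_ju_0v=(D_ju)_jv$. So Lemma \ref{vir}(2) gives
\begin{equation}\label{delta}
\|\delta(u)\|^2\lesssim\la^{-1}\sum_{j\geq1}(j/\la)(1+j/\la)^{2h}S_j^h .
\end{equation}
Since $j/\la\le\la(j/\la)^2$, this is $O(1)$ by (\ref{decay}) and (\ref{size}). Now $\phi(\kappa)=1$ and
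$$\mathcal Q(\kappa)=\sum_{b,m}(m/\la)^2\N(b_mv)\ge0 .$$
As $\mu<0$, equation (\ref{Q}) with $u=\kappa$ shows that $|\mu|\lesssim1$. Then (\ref{Q}) shows that $|\mathcal Q(u)|\lesssim1$ for every $u$ as above.

\emph{Step 5: $\mathcal Q(\kappa)$ is small.} Let $h=2h_0+2$, $a\in B_h$ and $u=a^*\circ_0a$. For $w\in V_{\le n}$, equation (\ref{circ}) gives
\begin{equation}\label{square}
(w,u_0w)=(a_0w,a_0w)+\sum_{m\ge1}\big(\|a_mw\|^2+\|(a^*)_mw\|^2\big).
\end{equation}
Taking $w=b_mv$ we obtain $\sum_{b,m}(m/\la)^2\|a_0b_mv\|^2\le\mathcal Q(u)\lesssim1$. By (\ref{small}) this implies $\N(a_0v)\lesssim1$. By (\ref{ward}) and (\ref{decay}) we also have
$$\Lambda(a_0v)\lesssim\la^{-2}\sum_j(1+j/\la)^{2h}S_j^h\lesssim1 .$$
So (\ref{coercive}) gives $|(a_0v,a_0v)|\lesssim1$. Now take $w=v$ in (\ref{square}) and use (\ref{size}). We get $\sum_mS_m^h\lesssim1$.

With this bound and (\ref{decay}), the estimate (\ref{delta}) improves to $\|\delta(\kappa)\|^2\lesssim\la^{-1}$. Since $\mu<0$, equation (\ref{Q}) yields
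\begin{equation}\label{upper}
\mathcal Q(\kappa)\lesssim\la^{-1}.
\end{equation}

\emph{Step 6: $\mathcal Q(\kappa)$ is not small.} We have $1=\sum_{b,m}(m/\la)^2\|b_mv\|^2$. By (\ref{decay}) the terms with $m>n/2$ contribute $O(\la^{-2})$. To the other terms we apply (\ref{coercive}) with $w=b_mv$. For each $j\ge1$, equations (\ref{ward}) and (\ref{decay}) give
$$\sum_{b,m}(m/\la)^2\|L_jb_mv\|^2\lesssim\la^2\sum_{l\geq1}(l/\la)^4(1+l/\la)^{2h_0}S^{h_0}_l\lesssim\la^2 .$$
Hence $\sum_{b,m}(m/\la)^2\Lambda(b_mv)\lesssim\sum_j j^{-2}\lesssim1$. By the Cauchy--Schwarz inequality,
$$1\lesssim\mathcal Q(\kappa)+\mathcal Q(\kappa)^{1/2}.$$
Together with (\ref{upper}) this bounds $\la$ by a computable constant, which gives $N$.

Finally, positivity on $V_{\le N}$ is a finite check, by Cor.~\ref{constr}.
\end{proof}

\subsection{Generators of a holomorphic theory}

\begin{proposition}\label{gen}
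Let $V$ be a unitary holomorphic VOA of central charge $c$. Then $V_\Delta\subset C_2(V)$ for $\Delta>c/4$.
\end{proposition}
\begin{proof}
Let $X=C_2(V)^\perp$. Since $C_2(V)$ contains $L_{-1}V$ and $L_{-j}V$ for $j\ge3$, the operators $L_1$ and $L_j$, $j\ge3$, vanish on $X$. Since $C_2(V)$ is stable under $L_{-2}$ and $\theta$, the space $X$ is stable under $L_2$ and $*$.

Let $v\in X$ have weight $\Delta$. For homogeneous $y$ and $m>\wt y$, the image of $(y^*)_{-m}$ lies in $C_2(V)$, so $y_mv=0$. By skew-symmetry, $(x,Y(v,z)y)$ is a combination of the numbers $(L_1^ix,y_mv)$ with $m=\Delta-\wt x+i$. Therefore
\begin{equation}\label{vanish}
(x,Y(v,z)y)=0\quad\text{if}\quad\wt x+\wt y<\Delta .
\end{equation}

We recall the following from \cite{Z}, \S4 and \S5. The series
$$G(u,u';z,\tau)=\sum_me^{2\pi imz}\operatorname{tr}_V\big(u'_mu_{-m}q^{L_0-c/24}\big),\qquad q=e^{2\pi i\tau},$$
converges for $0<\operatorname{Im}z<\operatorname{Im}\tau$. It extends to an elliptic function of $z$ with poles only at lattice points, and it is $O(q^{-c/24})$ at $z=1/2$. Suppose that $u,u'$ are eigenvectors of
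$$L[0]=L_0+\sum_{j\ge1}\frac{(-1)^{j-1}}{j(j+1)}L_j$$
with eigenvalues $k,k'$. Then $G$ transforms under $SL_2(\mathbb Z)$ with weight $k+k'$ and with a character of order dividing $3$.

Assume that $X\cap V_\Delta\ne0$, and choose $0\ne v=v^*$ in it. On $X$ we have $L[0]=L_0-L_2/6$, so $e^{-L_2/12}L_2^kv$ has $L[0]$-weight $\Delta-2k$. Let $\wp$ be the Weierstrass function divided by $(2\pi i)^2$; it has weight $2$. Put
$$u=e^{(\wp(z,\tau)-1/12)L_2}v,\qquad H(z,\tau)=G(u,u;z,\tau).$$
Then $H$ is elliptic of weight $2\Delta$. The modular group permutes the three half periods transitively. So the product $f(\tau)$ of the values of $H$ at the half periods is holomorphic on the upper half plane and transforms with weight $6\Delta$.

Let $\tau$ be purely imaginary and $z=\tau/2$. Then $\wp$ is real and $u=u^*$. The value of $H$ is the sum over $i,j$ of $q^{(i+j)/2-c/24}$ times the squared Hilbert--Schmidt norm of $u_{i-j}\colon V_i\to V_j$. This is positive. By transitivity all three factors of $f$ are nonzero, so $f\ne0$.

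At $z=\tau/2$ and $z=(1+\tau)/2$ we have $\wp-1/12=O(q^{1/2})$. Consider the term of $H$ containing $L_2^kv$ and $L_2^{k'}v$. By (\ref{vanish}) it involves only levels with $i+j\ge\Delta-2\min(k,k')$, and it carries a factor $O(q^{(k+k')/2})$. Hence $H=O(q^{\Delta/2-c/24})$ at these two half periods, and $f=O(q^{\Delta-c/8})$. The valence formula gives $\Delta-c/8\le6\Delta/12$, that is, $\Delta\le c/4$.
\end{proof}

\subsection{The main Theorem}

\begin{theorem}\label{main}
There is an algorithm which, given a modular invariant $Z$, decides whether $Z$ is the character of a unitary holomorphic VOA $V$. If so, it outputs a presentation of such a $V$, and $Z$ is realized by a holomorphic conformal net.

The same holds if one also prescribes, by matrices with algebraic entries, the Lie algebra $V_1$ with its invariant bilinear form and its action on finitely many of the spaces $V_n$.
\end{theorem}

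\begin{proof}
We use the following principle twice. Since $\C$ is uncountable, a constructible set that is covered by countably many constructible sets is covered by finitely many of them. Inclusions between constructible sets defined over $\Q$ are decidable, and their projections are computable (cf. \cite{BPR}). So if the covering sets can be listed, a finite subcover can be found by search.

\emph{Step 1: a first family.} Write $Z=q^{-c/24}\sum\mathsf a_nq^n$ and put $h=c/4$. If $\mathsf a_2=0$ the answer is no. Otherwise take $\mathsf a_n$ generators of weight $n$ for $1\le n\le h$, with $x^1$ of weight $2$, and take $\nu=h+1$. Consider all presentations consisting of (P1)--(P3) in which
$$p^{1j}_0=\partial x^j,\qquad p^{1j}_1=h_jx^j,\qquad p^{11}_2=0,\qquad p^{11}_3=\tfrac c2\one .$$
Let $Y_1$ be the set of those $y$ with $\one\ne0$ in $V_y$. It is computable by Cor.~\ref{constr}. For $y\in Y_1$, the algebra $V_y$ is a $C_2$-cofinite VOA of central charge $c$ with conformal vector $x^1$.

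Let $V$ be a unitary holomorphic VOA with character $Z$. Choose a homogeneous basis of $V_1\oplus\dots\oplus V_h$ which is fixed by $\theta$ and contains $\omega$. By Prop.~\ref{gen} and \S\ref{pres}, $V$ is a quotient of $V_y$ for some $y\in Y_1$. Averaging the relations with their images under $\theta$, we can take $y$ real.

\emph{Step 2: a bound on the relations.} Let $O^W$ be the span of the $a\circ_1b$, where $a,b$ are normal monomials of weight at most $W$. For $W\ge0$ and a monic polynomial $P$ with rational roots, consider the set of $y\in Y_1$ with $P(\omega)\in O^W$. Here powers of $\omega$ are taken for the product $\circ_0$. These sets are computable by Cor.~\ref{constr}, and they cover $Y_1$ by Th.~\ref{miy}(1). Find a finite subcover, and let $W_1$ be a positive integer bounding the roots of its polynomials.

The lowest weight space of a nonzero ideal in a quotient of $V_y$ is an $A(V_y)$-module. So its weight is at most $W_1$.

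Now enlarge the shape. In each weight $w\le W_1$, add as many normal polynomials with variable coefficients as there are normal monomials of weight $w$. Let $Y_2$ be the set of enlarged presentations with $\one\ne0$. For $V$ as in Step 1, we can choose the new relations to be real and to span all relations of $V$ among normal monomials of weight at most $W_1$. The kernel of $V_y\to V$ then has no vectors of weight at most $W_1$, so it is zero. Thus every unitary holomorphic VOA with character $Z$ is isomorphic to $V_y$ for a real $y\in Y_2$, with $\theta$ fixing the generators.

\emph{Step 3: the holomorphic locus.} Let $H=\{y\in Y_2:A(V_y)=\C\}$. We have $A(V_y)=\C$ exactly when all $[x^i]$ vanish. So $H$ is the union over $W$ of the computable sets on which all $x^i$ lie in $O^W$.

We claim that a point $y\in Y_2$ lies outside $H$ if and only if there is a presentation $y'$ with the following properties. It contains the generators and relations of $y$, and a further generator $\xi$ of weight $1$. In $V_{y'}$ we have $x^i_1\xi=0$ for all generators $x^i$ of $y$, and $x^i_0\xi\ne0$ for at least one of them.

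Suppose that $y'$ exists. Then $V_{y'}$ is a weak $V_y$-module, and $x^i_m\xi=0$ for all $m\geq1$. The space $V_y$ is spanned by the vectors obtained from $\one$ by repeatedly applying the operations $x^i\circ_k$. By (\ref{circ}) and induction, $a_m\xi=0$ for all $a\in V_y$ and $m\geq1$. So $\xi$ lies in an $A(V_y)$-module on which some $[x^i]$ is nonzero, and $y\notin H$.

Conversely, suppose that some $[x^i]\ne0$. Then there is an $\mathbb N$-graded module $M$ generated by a top level vector $\xi$ with $x^i_0\xi\ne0$. Shift its grading so that $\xi$ has weight $1$. Then $V_y\oplus M$ is a graded vertex algebra in which all products of two elements of $M$ vanish (cf. \cite{Li}). By Th.~\ref{miy}(2) it has finite dimensional weight spaces and is $C_2$-cofinite. By \S\ref{pres} it is a quotient of some $V_{y'}$, and we can include in $y'$ the relations of $y$ and the relations $x^j_1\xi=0$. This proves the claim.

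For each shape of $y'$, the set of $y$ which admit such a $y'$ is computable, by Cor.~\ref{constr} and projection. So we can list constructible sets which cover $Y_2$, each contained in $H$ or in its complement. A finite subcover computes $H$.

By Lemma \ref{hol}, $V_y$ is holomorphic for $y\in H$. Let $H_Z\subset H$ be the subset on which $\dim(V_y)_n=\mathsf a_n$ for $n\le c/24$. It is computable, and it consists of the points of $H$ for which $V_y$ has character $Z$. If further data on $V_1$ are prescribed, we intersect $H_Z$ with the set on which bases realizing the given matrices exist. This too is a projection of a computable constructible set.

\emph{Step 4: unitarity.} For a real point $y\in H_Z$, complex conjugation of coefficients defines $\theta$ on $V_y$. So $V_y$ is Hermitian, with nondegenerate form. By Step 2, the answer for $Z$ is yes if and only if one of these forms is positive definite.

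For $a,b$ of weight $n$, the number $(a,b)$ is the coefficient of $\one$ in $(a^*)_nb$. This can be computed by reduction with (P1). So the Gram matrix of the normal monomials of weight $n$ is a polynomial function of the real point $y$. Its rank is constant, equal to $\mathsf a_n$, and therefore its signature is locally constant. This holds for every $n$. Hence unitarity of $V_y$ depends only on the connected component of $y$ in the semialgebraic set of real points of $H_Z$.

Compute a finite set of points with real algebraic coordinates that meets every component (cf. \cite{BPR}). Apply Th.~\ref{positivity} to each of them. This decides the question and, if the answer is yes, gives a presentation of $V$. The net generated by $V$ is holomorphic and has character $Z$, by \cite{OA}.
\end{proof}

The second part of the theorem covers modular invariants written, as in \cite{Sch} and \cite{X}, as finite sums of affine characters. The first part applies when there are no currents at all.

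\begin{corollary}
There is an algorithm which, given $k$, decides whether a unitary extremal holomorphic VOA of central charge $24k$ exists.
\end{corollary}

\subsection{Two conjectures}

The integer $N$ of Th.~\ref{positivity} depends on the structure constants and is very large. Prop.~\ref{gen} suggests that much more is true for holomorphic theories.

\begin{conjecture}
There is an absolute constant $C$ such that a Hermitian holomorphic VOA of central charge $c$ is unitary as soon as its form is positive definite up to weight $Cc$.
\end{conjecture}

Th.~\ref{existence} and Th.~\ref{positivity} do not assume that the theory is holomorphic. We therefore expect the following.

\begin{conjecture}
There is an algorithm which, given a unitary modular tensor category and a rational number $c$, decides whether the category is realized by a completely rational conformal net of central charge $c$.
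\end{conjecture}

For nets generated by VOAs, the missing steps are a version of Prop.~\ref{gen} for several modules and a way to compute the module category from a presentation.

\end{document}
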